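\documentclass[11pt,oneside]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{subsection}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cC}{\mathscr{C}^\infty}
\newcommand{\cCc}{\mathscr{C}^\infty_c}
\newcommand{\W}{\mathcal{W}}

\title[Spectral asymptotics of Toeplitz operators by Taylor's formula]
{Spectral asymptotics of Levi elliptic Toeplitz operators by Taylor's formula}
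\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T$ be a first order Levi elliptic Toeplitz operator on the lower energy
$(0,q)$-forms of a compact Levi non-degenerate CR manifold. We give a short
proof of Shen's theorem that, for $\chi\in\cCc(\R\setminus\{0\})$, the kernel
of $\chi(k^{-1}T)$ is a sum of two semi-classical oscillatory integrals with
complex phases. We write the Szeg\H{o} kernel as an integral of Gaussian wave
packets which are approximate eigenforms of $T$, and we apply Taylor's formula
for $\chi$ on each packet. The proof needs no parametrix, resolvent or wave
group.
\end{abstract}

\maketitle
\tableofcontents

\section{Preliminaries}

\subsection{Introduction and main results}
On the boundary of a strictly pseudoconvex domain, a Toeplitz operator is the
compression $\Pi P\Pi$ of a pseudodifferential operator $P$ by the Szeg\H{o}
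projection $\Pi$. Boutet de Monvel and Sj\"ostrand \cite{BS76} showed that
$\Pi$ is a Fourier integral operator with complex phase, and Boutet de Monvel
and Guillemin \cite{BG81} built the spectral theory of Toeplitz operators on
this fact. In the first order elliptic case, Herrmann, Hsiao, Marinescu and
Shen \cite{HHMS23} found the full expansion of the kernel of
$\chi(k^{-1}\Pi P\Pi)$ as $k\to+\infty$. Shen \cite{Sh25} extended it to
$(0,q)$-forms and to Levi forms of any signature. Our aim is a simpler proof
of his theorem.

Let $(X,T^{1,0}X)$ be a compact orientable CR manifold of dimension $2n+1$,
$n\geq1$, with a contact form $\alpha$ whose Levi form
$\mathcal L=\frac i2d\alpha|_{T^{1,0}X}$ has signature $(n_-,n_+)$,
$n_-+n_+=n$. Fix $q\in\{0,\dots,n\}$ and $\lambda>0$, and put
\[
E:=T^{*0,q}X,\qquad \Pi:=\mathbf 1_{[0,\lambda]}(\Box_b^{(q)}),\qquad
T:=\Pi P\Pi .
\]
Here $\Box_b^{(q)}$ is the Kohn Laplacian, cf.~\S\ref{s:szego}, and
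$P\in L^1_{\rm cl}(X;E)$ is formally self-adjoint with principal symbol $p_0$.

Suppose that $q=n_-$. \emph{Throughout the paper, of two objects labelled by
$\mp$, the one labelled $+$ is omitted unless $n_-=n_+$.} Put
$\xi^\mp:=\mp\alpha$. Take an orthonormal basis $W_1,\dots,W_n$ of
$T^{1,0}_xX$ diagonalizing $\mathcal L_x$, with the negative eigenvalues
first, and let $\omega_1,\dots,\omega_n$ be dual to
$\overline W_1,\dots,\overline W_n$. Let $\tau^-_x$ and $\tau^+_x$ be the
orthogonal projections of $E_x$ onto
$\C\,\omega_1\wedge\dots\wedge\omega_{n_-}$ and
$\C\,\omega_{n_-+1}\wedge\dots\wedge\omega_n$. They are smooth in $x$ and have
rank one, so
\begin{equation}\label{eq:p}
\tau^\mp_x\,p_0(x,\xi^\mp_x)\,\tau^\mp_x=p_\mp(x)\,\tau^\mp_x
\end{equation}
with $p_\mp\in\cC(X,\R)$. One calls $P$ \emph{Levi elliptic} if $p_->0$ and
$p_+<0$.

By a \emph{phase of sign $\mp$} on a coordinate patch $\Omega$ we mean a
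function $\varphi\in\cC(\Omega\times\Omega,\C)$ with
\begin{equation}\label{eq:phase}
\im\varphi\geq0,\qquad \varphi(x,y)=0\iff x=y,\qquad
d_x\varphi(x,x)=-d_y\varphi(x,x)=\xi^\mp_x .
\end{equation}
A theorem of Hsiao and Marinescu, recalled as Theorem~\ref{thm:HM}, provides
phases $\varphi_\mp$ and classical symbols $s^\mp$ of order $n$ such that,
modulo smooth kernels on $\Omega\times\Omega$,
\begin{equation}\label{eq:szego}
\Pi\equiv S_-+S_+,\qquad
S_\mp(x,y)=\int_0^{\infty}e^{it\varphi_\mp(x,y)}s^\mp(x,y,t)\,dt .
\end{equation}
We prove the following two results, which contain
\cite[Theorems 1.1 and 1.2]{Sh25}.

\begin{theorem}\label{thm:main}
Let $\chi\in\cCc(\R\setminus\{0\},\C)$. If $q\notin\{n_-,n_+\}$, then $T$ is
bounded and $\chi(k^{-1}T)=0$ for large $k$.

If $q=n_-$ and $P$ is Levi elliptic, then the maximal extension of $T$ is
self-adjoint and $\chi(k^{-1}T)$ has a smooth kernel. For every coordinate
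patch $\Omega$ and any phases $\varphi_\mp$ as in Theorem~\ref{thm:HM},
\begin{equation}\label{eq:main}
\chi(k^{-1}T)(x,y)=\sum_\mp\int_0^{\infty}e^{ikt\varphi_\mp(x,y)}
A^\mp(x,y,t;k)\,dt+O(k^{-\infty})\quad\text{on }\Omega\times\Omega,
\end{equation}
where
\[
A^\mp(x,y,t;k)\sim\sum_{l=0}^\infty A_l^\mp(x,y,t)\,k^{n+1-l}
\quad\text{in }S^{n+1}_{\rm loc}(1;\Omega\times\Omega\times\R_+,\End E),
\]
and $A^\mp$ and all $A^\mp_l$ vanish for $t$ outside a fixed compact interval
$I\subset\R_+$. Moreover, $\rho_1\chi(k^{-1}T)\rho_2=O(k^{-\infty})$ on
$X\times X$ whenever $\rho_1,\rho_2\in\cC(X)$ have disjoint supports.
\end{theorem}

Let $dm=m(x)dx$ be the volume form defining the $L^2$ inner product, and
$v(x)dx$ the one induced by the Hermitian metric.

\begin{theorem}\label{thm:leading}
The amplitudes in Theorem~\ref{thm:main} can be chosen so that
\begin{equation}\label{eq:leading}
A_0^\mp(x,x,t)=t^n\chi\bigl(tp_\mp(x)\bigr)
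\frac{|\det\mathcal L_x|}{2\pi^{n+1}}\frac{v(x)}{m(x)}\,\tau^\mp_x .
\end{equation}
In particular, $A_0^-(x,x,\cdot)\not\equiv0$ if $\supp\chi$ meets $\R_+$, and
$A_0^+(x,x,\cdot)\not\equiv0$ if $n_-=n_+$ and $\supp\chi$ meets $\R_-$.
\end{theorem}

The proofs in \cite{HHMS23,Sh25} use the Helffer--Sj\"ostrand formula; see
\cite{GH21b} for operators of order zero. In \cite{Sh25} this requires a
parametrix for $T$, an inductive construction of $(z-T)^{-1}\Pi$ by
$z$-dependent Fourier integral operators, Sobolev bounds for the resolvent, and
estimates for several classes of remainders. For functions on strictly
pseudoconvex manifolds, the introduction of \cite{HHMS23} points out a second
route. One takes from \cite[Lemma 12.2]{BG81} an elliptic pseudodifferential
operator $Q$ with $Q\Pi\equiv\Pi Q\equiv T$, and studies
$\Pi\chi(k^{-1}Q)\Pi$. In the present setting one would have to construct such
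a $Q$ on forms, use its semi-classical functional calculus, and then compose
with $\Pi$.

We avoid all these constructions. We write $\Pi(\cdot,y)$, up to a smooth term,
as $\sum_\mp\int_1^\infty u^\mp(\cdot,y,t)\,dt$, where $u^\mp$ is a wave
packet in the range of $\Pi$ concentrated at $(y,t\xi_y^\mp)$. On such a packet
$T$ has size $t$, but each factor $T-tp_\mp(y)$ costs only $t^{1/2}$. By the
spectral theorem, the Taylor series
\[
\chi(k^{-1}T)u^\mp\sim\sum_j\frac{\chi^{(j)}(tp_\mp(y)/k)}{j!\,k^j}
\bigl(T-tp_\mp(y)\bigr)^ju^\mp
\]
is therefore asymptotic, and its integral in $t$ is the desired expansion.
Beyond textbook facts we use only the description \eqref{eq:szego} of $\Pi$ and
the complex stationary phase formula. Both are also starting points of
\cite{Sh25}, and no result of \cite{HHMS23,Sh25} is used.

Several ingredients are classical. Wave packet decompositions of Fourier
integral operators go back to C\'ordoba and Fefferman \cite{CF78}. Toeplitz
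operators are tested on coherent states in \cite{BMS94}, and second order Taylor
estimates for functions of operators are familiar from Szeg\H{o} limit theorems
\cite{LS96}. Counting $|x-y|$ as $t^{-1/2}$ is standard in \cite{BG81,MM07}.
The stationary phase computation in Lemma~\ref{lem:action} is the one used to
compose Szeg\H{o} kernels in \cite{BS76,Hs10,GH21a}, and the role of the
compression \eqref{eq:p} comes from \cite{GH21a,Sh25}. What we add is the
observation that these suffice for the full expansion, once the packets are
chosen in the range of $\Pi$.

\subsection{Tools from microlocal and semi-classical analysis}
Kernels and amplitudes take values in $\Hom(E_y,E_x)$ and are differentiated in
local frames. All estimates are locally uniform in $(x,y)$. The sign $\equiv$
means equality modulo a smooth kernel. A family is $O(k^{-\infty})$ if each of
its derivatives in $(x,y)$ is $O(k^{-N})$ for every $N$, and likewise with $t$
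in place of $k$. The space $S^r_{\rm loc}(1)$ consists of the families all of
whose derivatives are locally $O(k^r)$. The space $S^r_{\rm cl}$ consists of the
symbols $a(x,y,t)\sim\sum_{l\geq0}a_l(x,y)t^{r-l}$ of type $(1,0)$.

A function is \emph{flat} if it vanishes to infinite order at $x=y$. By Borel's
lemma, a series whose terms vanish at $x=y$ to orders tending to infinity has a
smooth asymptotic sum, unique up to a flat function. We call it the \emph{Borel
sum}. Borel sums and asymptotic sums in $k$ can be taken to preserve a common
support in $t$. The next lemma spares us from differentiating remainders.

\begin{lemma}\label{lem:interp}
Let $R_k$ be smooth and $O(k^{-N})$ in $L^2_{\rm loc}$ for all $N$. If each
derivative of $R_k$ is locally bounded by some power of $k$, then
$R_k=O(k^{-\infty})$.
\end{lemma}

\begin{proof}
For a cut-off $\rho$ we have
$\|\rho R_k\|_{H^s}^2\leq\|\rho R_k\|_{L^2}\|\rho R_k\|_{H^{2s}}$. Now apply
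the Sobolev embedding theorem.
\end{proof}

We use the stationary phase formula of Melin and Sj\"ostrand
\cite[Theorem 2.3]{MS75}; see also \cite[Theorem 7.7.12]{Ho03}. A tilde
denotes an almost analytic extension in $\theta$.

\begin{theorem}\label{thm:MS}
Let $\Phi(\theta,z)$ be smooth near $(\theta_0,z_0)\in\R^M\times\R^{M'}$, with
$\im\Phi\geq0$. Assume that $\Phi=0$, $\Phi'_\theta=0$ and
$\det\Phi''_{\theta\theta}\neq0$ at $(\theta_0,z_0)$. Let $\Theta(z)\in\C^M$ be
the solution near $\theta_0$ of $\partial_\theta\widetilde\Phi(\Theta,z)=0$, and
let $\Psi(z):=\widetilde\Phi(\Theta(z),z)$. Then $\im\Psi\geq0$, and there are
differential operators $L_j$ in $\theta$, of order at most $2j$ and with smooth
coefficients, such that
\[
\int e^{it\Phi(\theta,z)}g(\theta,z)\,d\theta
=e^{it\Psi(z)}\sum_{j<N}t^{-M/2-j}\,\widetilde{L_jg}(\Theta(z),z)
+O(t^{-M/2-N})
\]
for all $N$ and all smooth $g$ with $\theta$-support sufficiently close to
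$\theta_0$, uniformly for $z$ near $z_0$.
\end{theorem}

Finally, let $\varphi$ be a phase, let $a\in S^r_{\rm cl}$ with an integer
$r\geq1$, and let $e$ be a real vector with $d_x\varphi(y,y)e=1$. Then at
$x=y+\epsilon e$,
\begin{equation}\label{eq:pole}
\int_1^\infty e^{it\varphi}a\,dt
=r!\,a_0(y,y)(-i\epsilon)^{-r-1}+O(\epsilon^{-r}),\qquad\epsilon\downarrow0 .
\end{equation}
Indeed, $\varphi=\epsilon+O(\epsilon^2)$ and
$\int_0^\infty e^{it\varphi}t^rdt=r!(-i\varphi)^{-r-1}$. A symbol of order
$r-1$ contributes $O(\epsilon^{-r})$, as one sees by splitting the integral at
$t=1/\epsilon$ and integrating by parts in the tail.

\subsection{The Szeg\H{o} projection on lower energy forms}\label{s:szego}
We fix a Hermitian metric on $\C TX$, real on real vectors, for which
$T^{1,0}X$, $T^{0,1}X$ and the Reeb field of $\alpha$ are mutually orthogonal
and the Reeb field has length one. With an arbitrary volume form $dm$ it defines
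the inner product $(\cdot|\cdot)$ and the norm $\|\cdot\|$ of $L^2(X,E)$. The
operator $\Box_b^{(q)}$ is the Gaffney extension of
$\overline\partial_b\overline\partial_b^*+\overline\partial_b^*\overline\partial_b$.
The following is due to Hsiao and Marinescu
\cite[Theorems 1.1, 3.4, 3.5 and \S4]{HM17}, building on \cite{BS76,Hs10}.

\begin{theorem}\label{thm:HM}
If $q\notin\{n_-,n_+\}$, then $\Pi$ is smoothing. If $q=n_-$, the kernel of
$\Pi$ is smooth off the diagonal, and on each coordinate patch $\Omega$ it has
the form \eqref{eq:szego}, where:
\begin{enumerate}
\item $\varphi_\mp$ is a phase of sign $\mp$, and for each $y$ the Hessian of
$\im\varphi_\mp(\cdot,y)$ at $y$ is positive definite on $\Ker\alpha_y$;
\item $s^\mp\in S^n_{\rm cl}$ and
$s_0^\mp(x,x)=\dfrac{|\det\mathcal L_x|}{2\pi^{n+1}}\dfrac{v(x)}{m(x)}\,\tau_x^\mp$.
\end{enumerate}
\end{theorem}

Since $d_y\varphi_\mp\neq0$ near the diagonal, $\Pi$ is continuous on
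$\cC(X,E)$. Hence $T$ is a symmetric operator which maps $\cC(X,E)$ continuously
to itself. If $q\notin\{n_-,n_+\}$, then $T$ is smoothing, so its spectrum is
bounded and misses $k\supp\chi$ for large $k$. This proves the first assertion
of Theorem~\ref{thm:main}.

From now on $q=n_-$, $P$ is Levi elliptic and $\Omega$ is fixed. When we work
with one sign at a time, we drop it from $\xi$, $\tau$, $p$, $\varphi$, $S$ and
so on.

\section{Toeplitz operators on wave packets}
In this part we decompose the kernel of $\Pi$ into approximate eigenforms of $T$.

\subsection{Gaussian wave packets}

\begin{definition}
A phase $\phi$ is \emph{Gaussian} if $\im\phi\geq c|x-y|^2$ on each compact
subset of $\Omega\times\Omega$, with some $c>0$. For such a phase and
$r,\nu\in\N_0$, let $\W^{r,\nu}_\phi$ be the space of smooth families
\[
u(x,y,t)=e^{it\phi(x,y)}a(x,y,t)+O(t^{-\infty}),\qquad
(x,y)\in X\times\Omega,\quad t\geq1,
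\]
where $a\in S^r_{\rm cl}$ is properly supported in $\Omega\times\Omega$,
uniformly in $t$, and $a_l=O(|x-y|^{\nu-2l})$ whenever $2l<\nu$. Operators on
$X$ act on $u$ in the variable $x$, and $\|u\|$ is the $L^2$ norm in $x$.
\end{definition}

For a Gaussian phase we have
\begin{equation}\label{eq:gauss}
|x-y|^N\,|e^{it\phi}|=O(t^{-N/2}),\qquad\text{hence}\qquad
\|u\|=O(t^{r-\nu/2})\quad\text{for }u\in\W^{r,\nu}_\phi .
\end{equation}
It follows that $a$ may be cut off to any neighbourhood of the diagonal, and that
two Gaussian phases with flat difference define the same spaces. A function which
is a Gaussian phase near the diagonal can be made one on $\Omega\times\Omega$ by
gluing it to $i|x-y|^2$. Multiplication by a smooth function vanishing on the
diagonal raises $\nu$ by one, and $\partial_y^\beta$ maps $\W_\phi^{r,0}$ into
$\W_\phi^{r+|\beta|,0}$.

\begin{lemma}\label{lem:gaussian}
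There are Gaussian phases $\phi_\mp$ and properly supported
$b^\mp\in S^n_{\rm cl}$ such that
$S_\mp\equiv\int_1^\infty e^{it\phi_\mp}b^\mp dt$ and
$b_0^\mp(y,y)=s_0^\mp(y,y)$.
\end{lemma}

\begin{proof}
It suffices to work near the diagonal. Put $f:=1+i\varphi$ and $\phi:=f\varphi$.
The Hessian of $\im\phi(\cdot,y)$ at $y$ is that of $\im\varphi(\cdot,y)$ plus
$2\alpha_y\otimes\alpha_y$. Both terms are nonnegative, and the sum is positive
definite by Theorem~\ref{thm:HM}(1). So $\phi$ is Gaussian. For
$z=\varphi+i\epsilon$, $\epsilon>0$, both $z$ and $fz$ have positive imaginary
part, and Cauchy's theorem gives, for every integer $r$,
\[
\int_1^\infty e^{itz}t^r\,dt
=f^{r+1}\int_1^\infty e^{itfz}t^r\,dt+\int_1^f e^{i\zeta z}\zeta^r\,d\zeta .
\]
As $\epsilon\to0$, the first two integrals tend to the corresponding oscillatory
integrals and the last one to a smooth function. So we may take
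$b\sim\sum_lf^{n+1-l}s_l\,t^{n-l}$.
\end{proof}

\subsection{The action of \texorpdfstring{$P$ and $\Pi$}{P and Pi}}
The next lemma is our only use of stationary phase.

\begin{lemma}\label{lem:action}
For each Gaussian phase $\phi$ there is a Gaussian phase $\phi^\sharp$ of the
same sign such that, for all $r,\nu$ and all $u\in\W^{r,\nu}_\phi$,
\[
Pu-t\,p_0(x,\xi_x)u\in\W^{r+1,\nu+1}_\phi,\qquad
\Pi u\in\W^{r,\nu}_{\phi^\sharp},\qquad
(\Pi-\tau\Pi\tau)u\in\W^{r,\nu+1}_{\phi^\sharp}.
\]
\end{lemma}

\begin{proof}
\emph{Localization.} We work locally in $y$. As $P$ and $\Pi$ are continuous on
$\cC(X,E)$, we may take $u=e^{it\phi}a$, and by Lemma~\ref{lem:interp} it
suffices to estimate errors in the supremum norm. Since $d_w\phi(w,y)\neq0$ near
$w=y$, a smooth kernel sends $u$ to $O(t^{-\infty})$. The kernels of $P$ and
$\Pi$ are smooth off the diagonal, so we may keep $x$ and the integration
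variable $w$ as close to $y$ as we wish.

There, modulo smooth kernels, each of $P$ and $S_\mp$ has a kernel
$\int e^{i\kappa(x,w,\eta)}b(x,w,\eta)\,d\eta$ with respect to $dw$, with a
classical symbol $b$. For $P$ we have $\kappa=\langle x-w,\eta\rangle$,
$\eta\in\R^{2n+1}$. For $S_\mp$ we have $\kappa=\eta\,\phi_\mp(x,w)$,
$\eta\in\R_+$, by Lemma~\ref{lem:gaussian}. After replacing $\eta$ by $t\eta$,
we must expand
\begin{equation}\label{eq:integral}
t^{\dim\eta}\iint e^{it\Phi}\,b(x,w,t\eta)\,a(w,y,t)\,dw\,d\eta,\qquad
\Phi:=\kappa(x,w,\eta)+\phi(w,y).
\end{equation}
At $x=w=y$ the differential $d_w\Phi$ is $\xi_y-\eta$ for $P$. It is
$(1-\eta)\xi_y$ for the operator $S$ with the sign of $\phi$, and
$(1+\eta)\xi_y$ for the one of opposite sign. Put $\eta_0:=\xi_y$ in the first
case and $\eta_0:=1$ in the second. For $x,w$ close to $y$ we have
$|d_w\Phi|\geq c(1+|\eta|)$ outside a given neighbourhood of $\eta_0$, and for
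all $\eta$ in the third case. Integration by parts in $w$ thus discards the
third case and localizes the other two near $\eta_0$.

\emph{The amplitudes.} On $\Gamma:=\{x=w=y,\ \eta=\eta_0\}$ the function $\Phi$
vanishes and is stationary in $\theta:=(w,\eta)$. Its Hessian in $\theta$ is
\[
\begin{pmatrix}H&J\\ J^{\mathsf T}&0\end{pmatrix},\qquad \im H>0,
\]
where $J$ is $-\mathrm{Id}$ or the column $-\xi_y$, so $J$ is real and
injective. If this matrix annihilates $(\dot w,\dot\eta)$, then
$J^{\mathsf T}\overline{\dot w}=0$ and so
$\overline{\dot w}^{\mathsf T}H\dot w=0$. This forces $\dot w=0$ and then
$\dot\eta=0$. Hence Theorem~\ref{thm:MS} applies, with $z=(x,y)$.

Let $g_0,g_1,\dots$ be the coefficients in the expansion of
$b(x,w,t\eta)a(w,y,t)$ in decreasing powers of $t$. Then \eqref{eq:integral}
equals $e^{it\Psi}a'+O(t^{-\infty})$, where $a'$ is classical, of order $r+1$
for $P$ and of order $r$ for $S$, with coefficients
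\[
a'_l=\sum_{j\leq l}\widetilde{L_jg_{l-j}}\bigl(\Theta(x,y),x,y\bigr).
\]
Each $g_l$ vanishes on $\Gamma$ to order at least $\nu-2l$. Also $L_j$ has order
at most $2j$, and $\Theta(x,y)=(y,\eta_0)+O(|x-y|)$. Therefore
$a'_l=O(|x-y|^{\nu-2l})$. If the leading coefficient of $b(x,w,t\eta)$ vanishes
on $\Gamma$, the same count holds with $\nu+1$ in place of $\nu$. This is the
case for $P-tp_0(x,\xi_x)$, where that coefficient is a multiple of
$p_0(x,\eta)-p_0(x,\xi_x)$. It is also the case for $S-\tau S\tau$, since
$s_0(y,y)$ is a multiple of $\tau_y$.

\emph{The phases.} For $P$ the critical point has $w=x$, so $\Psi=\phi$. For $S$
we put $\phi^\sharp:=\Psi$. Then $\phi^\sharp(y,y)=0$ and
$d_x\phi^\sharp(y,y)=\xi_y$. Let $Q$ be the Hessian of $\Phi$ in $(x,w,\eta)$ at
a point of $\Gamma$. Both phases occurring in $\Phi$ are Gaussian, so the real
quadratic form $\im Q$ is at least $c(|\dot x-\dot w|^2+|\dot w|^2)$. For real
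$\dot x\neq0$, the vector $\zeta:=(\dot x,\Theta'_x\dot x)$ is $Q$-orthogonal to
all vectors with vanishing first component, such as $\zeta-\overline\zeta$. Thus
\[
\im(\phi^\sharp)''_{xx}(\dot x,\dot x)=\im\bigl(Q(\zeta,\zeta)\bigr)
=\im\bigl(Q(\zeta,\overline\zeta)\bigr)=(\im Q)(\zeta,\overline\zeta)>0,
\]
and $\phi^\sharp$ is Gaussian near the diagonal. Its Taylor series on the
diagonal is determined by that of $\Phi$. The local choices of $\phi^\sharp$
therefore differ by flat functions, and a partition of unity in $y$ finishes the
proof.
\end{proof}

\subsection{Decomposition of the Szeg\H{o} kernel into approximate eigenforms}
We now use $\Pi^2=\Pi$ to obtain packets in the range of $\Pi$, with a phase that
$\Pi$ preserves.

\begin{lemma}\label{lem:decomp}
There are Gaussian phases $\psi_\mp$, packets
$u^\mp=e^{it\psi_\mp}a^\mp+O(t^{-\infty})$ in $\W^{n,0}_{\psi_\mp}$ and a smooth
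kernel $F$ such that $\Pi u^\mp=u^\mp$ and
\begin{equation}\label{eq:decomp}
\Pi(x,y)=\sum_\mp\int_1^\infty u^\mp(x,y,t)\,dt+F(x,y)
\quad\text{on }X\times\Omega .
\end{equation}
Moreover, $\int_1^\infty u^\mp dt\equiv S_\mp$ on $\Omega\times\Omega$,
$a_0^\mp(y,y)=s_0^\mp(y,y)$, and $\psi_\mp^\sharp-\psi_\mp$ is flat.
\end{lemma}

In \eqref{eq:decomp} one first integrates in $y$ against a test form. The integral
in $t$ then converges in $\cC(X,E)$, because $d_y\psi_\mp\neq0$ near the diagonal.

\begin{proof}
By Lemma~\ref{lem:gaussian} and the smoothness of $\Pi$ off the diagonal,
\eqref{eq:decomp} holds with $e^{it\phi_\mp}b^\mp$ in place of $u^\mp$. Applying
$\Pi$ to this identity gives \eqref{eq:decomp} with
\[
u^\mp:=\Pi(e^{it\phi_\mp}b^\mp),\qquad\psi_\mp:=\phi_\mp^\sharp .
\]
The kernels $\int_1^\infty u^\mp dt-S_\mp$ have a smooth sum. Their wave front
sets lie in the disjoint cones $\{(x,t\xi^\mp_x;x,-t\xi^\mp_x):t>0\}$
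\cite[Theorem 8.1.9]{Ho03}, so each of them is smooth. Now \eqref{eq:pole} gives
$a_0(y,y)=s_0(y,y)\neq0$ for each sign.

By Lemma~\ref{lem:action}, $u=\Pi u=e^{it\psi^\sharp}a'+O(t^{-\infty})$ with
$a'\in S^n_{\rm cl}$. Put $g:=\psi-\psi^\sharp$. Then every $x$-derivative of
$e^{itg}a$ is $O(t^n)$ at $x=y$. If $\beta$ were a multi-index of least length
with $\partial_x^\beta g(y,y)\neq0$, we would get
\[
\partial_x^\beta(e^{itg}a)\big|_{x=y}
=it^{n+1}\,\partial_x^\beta g(y,y)\,a_0(y,y)+O(t^n),
\]
a contradiction. So $g$ is flat.
\end{proof}

The main estimate follows at once.

\begin{theorem}\label{thm:quasi}
Let $\psi=\psi_\mp$, and let $u\in\W^{r,0}_\psi$ satisfy $\Pi u=u$. Then for every
$j\in\N_0$,
\begin{equation}\label{eq:quasi}
\bigl(T-tp(y)\bigr)^ju\in\W^{r+j,j}_\psi,\qquad
\bigl\|\bigl(T-tp(y)\bigr)^ju\bigr\|=O(t^{r+j/2}).
\end{equation}
This applies to $u=\partial_y^\beta u^\mp$, with $r=n+|\beta|$.
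\end{theorem}

\begin{proof}
As $\psi^\sharp-\psi$ is flat, Lemma~\ref{lem:action} holds with
$\phi=\phi^\sharp=\psi$. Put $G(x):=p_0(x,\xi_x)-p(x)$, so that $\tau G\tau=0$ by
\eqref{eq:p}. Let $u=\Pi u\in\W_\psi^{r,\nu}$. Since $p(x)-p(y)$ vanishes on the
diagonal, we have, modulo $\W_\psi^{r+1,\nu+1}$,
\[
\bigl(T-tp(y)\bigr)u=\Pi\bigl(P-tp(y)\bigr)u=t\,\Pi G\,\Pi u
=t\,(\tau\Pi\tau)\,G\,(\tau\Pi\tau)u=0 .
\]
The left side is again fixed by $\Pi$, so we can iterate. The norm bound is
\eqref{eq:gauss}.
\end{proof}

\begin{corollary}\label{cor:sa}
$T$ is essentially self-adjoint on $\cC(X,E)$. Equivalently, its maximal extension
is self-adjoint.
\end{corollary}

\begin{proof}
Let $z=\pm i$, and let $h\in L^2(X,E)$ satisfy $(Tg|h)=z(g|h)$ for all smooth $g$.
We must show that $h=0$. Replacing $g$ by $(1-\Pi)g$ shows that $h=\Pi h$. For
each column $u$ of $\partial_y^\beta u^\mp$ and every $j$, \eqref{eq:quasi} and
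$p\neq0$ give
\[
(u|h)=\bigl(z-tp(y)\bigr)^{-j}\bigl((T-tp(y))^ju\,\big|\,h\bigr)
=O(t^{n+|\beta|-j/2}).
\]
By \eqref{eq:decomp}, the functional $g\mapsto(g|h)=(\Pi g|h)$ on
$\cCc(\Omega,E)$ is therefore given by a smooth section. As $\Omega$ is
arbitrary, $h$ is smooth. Then $z\|h\|^2=(Th|h)$ is real, so $h=0$.
\end{proof}

\section{Semi-classical expansion of the spectral operator}
In this part we prove Theorems~\ref{thm:main} and~\ref{thm:leading}. We first use
the phases $\psi_\mp$. They satisfy \eqref{eq:phase}, which is all that the
statement of \cite[Theorem 1.1]{Sh25} asks of the phases. We then pass to the
prescribed phases $\varphi_\mp$.

\subsection{Taylor's formula and the semi-classical estimates}
Since $X$ is compact, $p_\mp\neq0$ and $0\notin\supp\chi$, there is a compact
interval $I\subset\R_+$ containing every $t>0$ such that
$tp_\mp(y)\in\supp\chi$ for some $y\in X$ and some sign.

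\begin{theorem}\label{thm:psi}
The kernel $K_k$ of $\chi(k^{-1}T)$ is smooth, and
\begin{equation}\label{eq:psi}
K_k(x,y)=\sum_\mp\int_I e^{ikt\psi_\mp(x,y)}B^\mp(x,y,t;k)\,dt+O(k^{-\infty})
\quad\text{on }X\times\Omega .
\end{equation}
Here $B^\mp\sim\sum_lB_l^\mp k^{n+1-l}$ in $S^{n+1}_{\rm loc}(1)$. All these
amplitudes are properly supported in $\Omega\times\Omega$ and vanish for
$t\notin I$, and $B_0^\mp(y,y,t)=t^n\chi(tp_\mp(y))s_0^\mp(y,y)$.
\end{theorem}

\begin{proof}
\emph{Step 1: one packet.} For $\sigma,\mu\in\R$ and $N\in\N$ we have
\[
\Bigl|\chi(\sigma)-\sum_{j<N}\frac{\chi^{(j)}(\mu)}{j!}(\sigma-\mu)^j\Bigr|
\leq C_N\frac{|\sigma-\mu|^N}{(1+|\mu|)^N}.
\]
For bounded $\mu$ this is Taylor's formula. For large $|\mu|$ the sum vanishes,
and $\chi(\sigma)\neq0$ implies $|\sigma-\mu|\geq|\mu|/2$. Take $\mu=tp(y)/k$,
$k\geq1$, and substitute $k^{-1}T$ for $\sigma$ by the spectral theorem. For $u$
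as in Theorem~\ref{thm:quasi} this gives
\begin{equation}\label{eq:taylor}
\begin{split}
\Bigl\|\chi(k^{-1}T)u-\sum_{j<N}\frac{\chi^{(j)}(tp(y)/k)}{j!\,k^j}
\bigl(T-tp(y)\bigr)^ju\Bigr\|
&\leq C\,\frac{\|(T-tp(y))^Nu\|}{(k+t)^N}\\
&\leq C'(k+t)^{r-N/2}.
\end{split}
\end{equation}
For $N>2r+2$ the integral of the right side over $t\geq1$ is $O(k^{r+1-N/2})$. The
sum on the left vanishes unless $t\in kI$, and there its norm is $O(k^r)$. In
particular,
\begin{equation}\label{eq:crude}
\int_1^\infty\|\chi(k^{-1}T)u\|\,dt=O(k^{r+1}).
\end{equation}

\emph{Step 2: the kernel.} Since $T$ vanishes on $\Ker\Pi$ and $\chi(0)=0$, we have
$\chi(k^{-1}T)=\chi(k^{-1}T)\Pi$. By \eqref{eq:decomp}, \eqref{eq:crude} and
Fubini's theorem,
\begin{equation}\label{eq:kernel}
K_k(\cdot,y)=\sum_\mp\int_1^\infty\chi(k^{-1}T)u^\mp(\cdot,y,t)\,dt
+\chi(k^{-1}T)F(\cdot,y).
\end{equation}
As $|\chi(\sigma)|\leq C_N|\sigma|^N$, the last term satisfies
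\[
\|\chi(k^{-1}T)\partial_y^\beta F\|\leq C_Nk^{-N}\|T^N\partial_y^\beta F\|
=O(k^{-N})
\]
for every $N$. Applying Step 1 to $\partial_y^\beta u^\mp$, we see that
$y\mapsto K_k(\cdot,y)$ is smooth with values in $L^2$, and that
$\|\partial_y^\beta K_k(\cdot,y)\|=O(k^{n+1+|\beta|})$. This holds on every
patch. It also holds for the kernel $\widehat K_k$ associated with a real
$\widehat\chi\in\cCc(\R\setminus\{0\})$ equal to one on $\supp\chi$. Because
$\chi=\widehat\chi\chi$,
\[
K_k(x,y)=\int_X\widehat K_k(w,x)^*K_k(w,y)\,dm(w).
\]
So $K_k$ is smooth, and each of its derivatives is bounded by a power of $k$. By
Lemma~\ref{lem:interp}, it is enough to prove \eqref{eq:psi} in $L^2_{\rm loc}$.

\emph{Step 3: the amplitude.} For each sign, Theorem~\ref{thm:quasi} says that
$(T-tp(y))^ju^\mp$ has an amplitude with expansion
$\sum_la_{j,l}(x,y)t^{n+j-l}$, where $a_{j,l}=O(|x-y|^{j-2l})$. We cut off all
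these amplitudes to one properly supported neighbourhood of the diagonal and put
\begin{equation}\label{eq:coeff}
B_{j,l}(x,y,t):=\frac1{j!}\,\chi^{(j)}(tp(y))\,t^{n+j-l}\,a_{j,l}(x,y).
\end{equation}
Insert \eqref{eq:taylor} into \eqref{eq:kernel} and replace $t$ by $kt$. For large
$N$ and $k$ we get, in $L^2_{\rm loc}(X\times\Omega)$,
\[
K_k=\sum_\mp\int_Ie^{ikt\psi_\mp}\sum_{l<N}k^{n+1-l}\sum_{j<N}B^\mp_{j,l}\,dt
+O(k^{n+1-N/2}).
\]
Let $B_l$ be the Borel sum of $\sum_jB_{j,l}$, and let $B\sim\sum_lB_lk^{n+1-l}$.
The difference $B_l-\sum_{j<N}B_{j,l}$ vanishes on the diagonal to order
$\max(N-2l,0)$. By \eqref{eq:gauss}, replacing the double sum by $B^\mp$ changes the
integral by $O(k^{n+1-N/2})$. As $N$ is arbitrary, \eqref{eq:psi} follows. On the
diagonal we have $B_0=B_{0,0}$ and $a_{0,0}=s_0$, which gives the last assertion.
\end{proof}

\subsection{Change of phase}
The next lemma is a form of the equivalence of Szeg\H{o} phase functions,
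cf.~\cite[Theorem 5.4]{HM17}. We include a direct proof.

\begin{lemma}\label{lem:equiv}
For each sign, $\psi=f\varphi$ with a smooth function $f$ equal to one on the
diagonal.
\end{lemma}

\begin{proof}
Near a point of the diagonal, number the coordinates so that
$\partial_{x_{2n+1}}\varphi\neq0$. The vector fields
\[
Z_j:=\partial_{x_j}-\frac{\partial_{x_j}\varphi}{\partial_{x_{2n+1}}\varphi}\,
\partial_{x_{2n+1}},\qquad1\leq j\leq2n,
\]
annihilate $\varphi$ and commute. We show by induction on $|\beta|$ that
$Z^\beta\psi(y,y)=0$, the case $\beta=0$ being clear. Apply $Z^\beta$ to the relation
$\int_1^\infty e^{it\varphi}s\,dt\equiv\int_1^\infty e^{it\psi}a\,dt$ of
Lemma~\ref{lem:decomp}, and use \eqref{eq:pole} at $x=y+\epsilon e$. The left side is
$O(\epsilon^{-n-1})$. On the right, each new factor $t$ comes with a factor
$Z^\gamma\psi$, which is $O(\epsilon)$ when $|\gamma|<|\beta|$. So all terms are
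$O(\epsilon^{-n-1})$, except possibly $Z^\beta\psi\int_1^\infty it\,e^{it\psi}a\,dt$.
This last integral has exact order $\epsilon^{-n-2}$, because $a_0(y,y)\neq0$. Hence
$Z^\beta\psi(y,y)=0$.

The functions $x_1-y_1,\dots,x_{2n}-y_{2n},\varphi$ are formal coordinates at $x=y$,
and the $Z_j$ are the first $2n$ coordinate fields. Thus the Taylor series of $\psi$
is divisible by $\varphi$, and the quotient has coefficients smooth in $y$. Borel's
lemma and a partition of unity give $f$ such that $\psi-f\varphi$ is flat. Comparing
differentials gives $f(y,y)=1$. Since $\psi$ is Gaussian, it follows that
$|\varphi|\geq c|x-y|^2$ near the diagonal. So $(\psi-f\varphi)/\varphi$ is smooth and
flat, and we add it to $f$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:leading}]
The case $q\notin\{n_-,n_+\}$ was treated in \S\ref{s:szego}, and self-adjointness is
Corollary~\ref{cor:sa}. Since $\im\psi_\mp>0$ off the diagonal, \eqref{eq:psi} on a
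finite cover of $X$ gives $\rho_1\chi(k^{-1}T)\rho_2=O(k^{-\infty})$.

It remains to replace $\psi$ by $\varphi$ in \eqref{eq:psi}, for each sign. We may
assume that $|f-1|\leq\frac12$ on the supports of $B$ and of all $B_l$. For
$0\leq\vartheta\leq1$ put $f_\vartheta:=1+\vartheta(f-1)$ and
$\varphi_\vartheta:=f_\vartheta\varphi=(1-\vartheta)\varphi+\vartheta\psi$. Where
$|f-1|\leq\frac12$ we have $\im\varphi_\vartheta\geq0$ and
$|\varphi_\vartheta|\geq c|x-y|^2$. Hence, if $R$ vanishes for $t\notin I$,
integrating by parts $N$ times shows that
\begin{equation}\label{eq:parts}
\partial_t^NR=O(|x-y|^{2N})\quad\Longrightarrow\quad
\int_Ie^{ikt\varphi_\vartheta}R\,dt=O(k^{-N}),
\end{equation}
uniformly in $\vartheta$. Integration by parts also gives
\[
\partial_\vartheta^j\int_Ie^{ikt\varphi_\vartheta}B\,dt
=\Bigl(\frac{1-f}{f_\vartheta}\Bigr)^j
\int_Ie^{ikt\varphi_\vartheta}\,\partial_t^j(t^jB)\,dt .
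\]
For $j=2N$ this is $O(k^{n+1-N})$, by \eqref{eq:parts} and $1-f=O(|x-y|)$. Taylor's
formula in $\vartheta$ therefore yields
\[
\int_Ie^{ikt\psi}B\,dt
=\int_Ie^{ikt\varphi}\sum_{j<2N}\frac{(1-f)^j}{j!}\,\partial_t^j(t^jB)\,dt
+O(k^{n+1-N}).
\]
Let $A_l$ be the Borel sum of $\sum_j\frac1{j!}(1-f)^j\partial_t^j(t^jB_l)$, and let
$A\sim\sum_lA_lk^{n+1-l}$, all supported where $t\in I$ and $|f-1|\leq\frac12$. By
\eqref{eq:parts}, the finite sum may be replaced by $A$ with an error
$O(k^{n+1-N})$. As $N$ is arbitrary, Lemma~\ref{lem:interp} gives \eqref{eq:main}.
Finally, $A_l=B_l$ on the diagonal, so \eqref{eq:leading} follows from
Theorems~\ref{thm:psi} and~\ref{thm:HM}(2).
\end{proof}

\begin{remark}
The proof of \eqref{eq:main} and \eqref{eq:leading} uses only that $p_-$ and $p_+$ have
no zeros; their signs play no role. It also shows how the coefficients depend on
$\chi$. By \eqref{eq:coeff},
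\[
A_l^\mp(x,x,t)=\sum_{j=0}^{2l}\frac1{j!}\,\chi^{(j)}\bigl(tp_\mp(x)\bigr)\,
t^{n+j-l}\,a^\mp_{j,l}(x,x),
\]
where the $a^\mp_{j,l}$ do not depend on $\chi$. For the Toeplitz operator of a Reeb
field on a strictly pseudoconvex manifold, this dependence and the second coefficient
are studied in \cite{CHH24}.
\end{remark}

\end{document}
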